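\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\DeclareMathOperator{\Ai}{Ai}

\title{Sharp convergence to the Edwards probability measure\\ on $\mathcal{C}(\R_+,\R)$, and behavior of the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Najnudel proved that the one-dimensional Edwards measures $\Q_T$ converge to a measure $\Q$ on the events prior to any fixed time $s$. We prove that, uniformly in $1\le s\le T$, the total variation distance between $\Q_T$ and $\Q$ on these events is of exact order $e^{-\gamma(T-s)}+Te^{-\gamma T}$, for an explicit constant $\gamma\approx0.76$.

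Moreover, we identify the law of the total local times under $\Q$, and we prove Najnudel's conjecture that the canonical process satisfies a strong law of large numbers and a central limit theorem. We also obtain an invariance principle, a law of the iterated logarithm and a large deviation principle.
\end{abstract}

\section{Introduction and statement of the main theorems}

Edwards' model \cite{e65} describes a polymer as a Brownian path, reweighted so as to discourage self-intersections. In dimension one, let $\PP$ be Wiener measure on $\mathcal C(\R_+,\R)$, $X$ the canonical process, $(\mathcal F_s)$ its filtration and $(L_t^z)$ its jointly continuous local times. Writing $\PP[V]$ for an expectation, one sets, for $\beta>0$,
\[
H_T=\int_\R(L_T^z)^2\,dz,\qquad \Q_T^\beta=\frac{e^{-\beta H_T}}{\PP[e^{-\beta H_T}]}\cdot\PP .
\]

Westwater \cite{w85} showed that $X_T$ is ballistic under $\Q_T^\beta$. Van der Hofstad, den Hollander and K\"onig \cite{hhk97} proved that $(|X_T|-b^*\beta^{1/3}T)/(c^*\sqrt T)$ tends in law to a standard Gaussian variable, where $b^*\approx1.11$ and $c^*\approx0.63$. They obtained the large deviations of $X_T/T$ in \cite{hhk03}.

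The polymer of infinite length was constructed by Najnudel \cite{n10}: there is a probability measure $\Q^\beta$ such that $\Q_T^\beta(E)\to\Q^\beta(E)$ for every fixed $s$ and every $E\in\mathcal F_s$. This theorem gives no rate, and does not allow $s$ to grow with $T$. In Section 7 of \cite{n10}, it is conjectured that $X$ is transient under $\Q^\beta$ and satisfies a strong law and a central limit theorem. The values of the constants, the large deviations and the total local times are raised there as further questions.

Results of this type are known for related models. Benjamini and Berestycki \cite{bb10} constructed Brownian motion conditioned to have bounded local times and proved that it is ballistic. Ioffe and Velenik \cite{iv08} proved limit theorems for lattice polymers with a drift.

In this article, we find the order of magnitude of
\[
d^\beta(s,T)=\sup_{E\in\mathcal F_s}|\Q_T^\beta(E)-\Q^\beta(E)|
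\]
in both variables, and we answer the questions above. The law of $X$ under $\Q_T^\beta$ is that of $(\beta^{-1/3}X_{\beta^{2/3}t})_{t\ge0}$ under $\Q^1_{\beta^{2/3}T}$, and likewise for the limits. In particular, $d^\beta(s,T)=d^1(\beta^{2/3}s,\beta^{2/3}T)$. We therefore take $\beta=1$ and drop it from the notation.

For $\theta\in\R$, let $\Lambda(\theta)$ be the largest eigenvalue of the operator
\begin{equation}\label{op}
2x\,\partial_x^2+2\,\partial_x+\theta x-x^2\qquad\text{on }L^2(\R_+).
\end{equation}
The function $\Lambda$ is analytic, strictly convex and increasing (see \cite[Section 2.1]{hhk03}). Its unique zero is the constant $\rho\in[2.18,2.19]$ of \cite{n10}. We denote by $e_0$ the positive eigenfunction for $\theta=\rho$, normalized by $\int_0^\infty xe_0(x)^2dx=1$; it is bounded and decays faster than exponentially. If $-u_1$ is the largest zero of the Airy function $\Ai$, we set
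\[
a=2^{1/3}u_1=2.9458\ldots,\qquad\gamma=a-\rho .
\]

\begin{theorem}\label{main}
There exist $C<\infty$ and, for each $s_0>0$, a constant $c>0$ such that for all $s_0\le s\le T$,
\begin{equation}\label{sharp}
c\,\bigl(e^{-\gamma(T-s)}+Te^{-\gamma T}\bigr)\le d(s,T)\le C\,\bigl(e^{-\gamma(T-s)}+Te^{-\gamma T}\bigr).
\end{equation}
Moreover, for fixed $s>0$ and $T\to\infty$, one has $d(s,T)\sim m(s)\,Te^{-\gamma T}$, where the function $m$, given by \eqref{defm} below, is strictly positive, nondecreasing and bounded.
\end{theorem}

In particular, if $s=s(T)\le T$, then $d(s,T)\to0$ if and only if $T-s\to\infty$. Informally, the first term in \eqref{sharp} comes from paths whose end is folded back during a time $T-s$. The second comes from paths folded at both ends, and the factor $T$ counts the ways of sharing the time between the two folds.

The next two theorems describe $\Q$.

\begin{theorem}\label{rk}
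Under $\Q$, $X_t$ tends to $+\infty$ or to $-\infty$, each with probability $1/2$. Given that $X_t\to+\infty$, the variable $L_\infty^0$ has a density proportional to $we_0$, where
\[
w(x)=\Ai\bigl(2^{-1/3}(x-\rho)\bigr)/\Ai(-2^{-1/3}\rho).
\]
Given also $L_\infty^0$, the processes $(L_\infty^z)_{z\ge0}$ and $(L_\infty^{-z})_{z\ge0}$ are independent diffusions, the second being absorbed at zero, with respective generators
\[
2x\,\partial_x^2+\Bigl(2+4x\frac{e_0'(x)}{e_0(x)}\Bigr)\partial_x,\qquad 2x\,\partial_x^2+4x\frac{w'(x)}{w(x)}\,\partial_x .
\]
\end{theorem}

\begin{theorem}\label{conj}
Let $b^*$ and $c^*$ be the constants of \cite{hhk97}.
\begin{enumerate}
\item[(i)] $\Q$-almost surely, $|X_t|/t\to b^*$ and, for both signs,
\[
\limsup_{t\to\infty}\ \pm\frac{|X_t|-b^*t}{\sqrt{2t\log\log t}}=c^* .
\]
\item[(ii)] Under $\Q$, and also under $\Q_T$, the process $\bigl((|X_{Tu}|-b^*Tu)/(c^*\sqrt T)\bigr)_{0\le u\le1}$ converges in law to standard Brownian motion as $T\to\infty$.
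\item[(iii)] Under $\Q$, $X_T/T$ satisfies the same large deviation principle as under $\Q_T$, with speed $T$ and rate function $I(b)=\sup_{\theta\le a}\,(\theta-|b|\Lambda(\theta))-\rho$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is deduced from three propositions, which need more notation. An \emph{environment} is a finite positive measure $f$ on $\R$ with compact support. We identify a function $f$ with the measure $f(z)\,dz$, and we write $f(Y)=\int Y\,df$. For a functional $F$ of the environment, set
\[
Z_t(f)=\PP\bigl[e^{-H_t-2f(L_t)}\bigr],\qquad \M_s[F]=e^{\rho s}\,\PP\bigl[e^{-H_s}F(L_s)\bigr].
\]
For $l\ge0$ and $b\in[-\infty,\infty]$, let $(Y_{l,b}(z))_{z\in\R}$ be the process equal to $l$ at $0$ whose two halves, read from the origin outwards, are independent squared Bessel processes, of dimension two between $0$ and $b$, and of dimension zero elsewhere. For an interval $W\ni0$, let $\pi_W$ be Lebesgue measure on $W$ plus a unit mass at each of $\pm\infty$, and let
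\[
\N_W[F(b,Y)]=\int\pi_W(db)\int_0^\infty dl\;\E[F(b,Y_{l,b})].
\]
If $W=[m_-,m_+]$ contains the support of $f$, we use under $\N_W$ the notation
\[
x=Y(m_-),\qquad y=Y(m_+),\qquad v=\int_WY,\qquad \cE_f=\exp\Bigl(-\int_WY^2-2f(Y)\Bigr).
\]
For a parameter $\delta\in(0,1/8]$, put $R_W(f)=\N_W[\cE_f\,e^{(a+\delta)v}]$. Let $W(f)$ be the smallest interval containing $[-1,1]$ and the support of $f$, and let $R(f)=R_{W(f)}(f)$. Below, $c$ and $C$ denote positive constants whose values may vary.

\begin{proposition}\label{p1}
The functional $R$ is finite. There exist functionals $h>0$, $g$ and $k$ such that, whenever $R_W(f)<\infty$, one has $h(f)+|g(f)|+|k(f)|\le CR_W(f)$ and
\begin{equation}\label{exp}
\bigl|Z_t(f)-h(f)e^{-\rho t}-(t\,g(f)+k(f))e^{-at}\bigr|\le CR_W(f)\,e^{-(a+\delta)t}\qquad(t\ge1),
\end{equation}
where $C$ is universal.
\end{proposition}

\begin{proposition}\label{p2}
If $\delta$ is small enough, then
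\begin{equation}\label{key1}
\sup_{s\ge0}\M_s[R]<\infty .
\end{equation}
Moreover, for $0<\varepsilon\le1$,
\begin{equation}\label{key2}
\int_0^\infty e^{(\gamma-\varepsilon)s}\,\M_s[|g|]\,ds\le C/\varepsilon .
\end{equation}
\end{proposition}

\begin{proposition}\label{p3}
\emph{(i)} For all $s>0$,
\begin{equation}\label{defm}
m(s):=\frac1{2h(0)}\,\M_s\Bigl[\Bigl|e^{\gamma s}g-\frac{g(0)}{h(0)}\,h\Bigr|\Bigr]>0 .
\end{equation}
\emph{(ii)} For $s,t>0$, the variable $Z_t(L_s)/h(L_s)$ is not $\PP$-almost surely constant.

\noindent\emph{(iii)} One has $\liminf_{s\to\infty}\M_s[|k|]>0$.
\end{proposition}

The use of Ray--Knight theorems and of the operators \eqref{op} comes from \cite{w85,hhk97,hhk03}; the first diffusion of Theorem \ref{rk} appears as a tool in \cite{hhk97,hhk03}. The leading term of \eqref{exp}, and the idea of cutting the local times at the edge of the support of $f$, come from \cite{n10}. The bounds in that paper grow exponentially with the size of the support. Our main new ingredient is Proposition \ref{p2}, where this loss is avoided by treating the local times of the past and of the future as one two-dimensional process.

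Section \ref{s2} derives Theorem \ref{main} from the propositions. After some estimates in Section \ref{s3}, the propositions are proved in Sections \ref{s4}--\ref{s6}. Section \ref{s7} is devoted to the behavior of $\Q$.

\section{Proof of Theorem \ref{main} by assuming Propositions \ref{p1}--\ref{p3}}\label{s2}

Fix $\delta$ such that \eqref{key1} holds. By Proposition \ref{p1}, $z_T:=e^{\rho T}Z_T(0)$ tends to $h(0)>0$, so
\begin{equation}\label{zT}
c\le z_T\le C\qquad(T\ge0).
\end{equation}
Let $t=T-s$ and $f_s=L_s^{\bullet+X_s}$. The Markov property gives $\PP[e^{-H_T}\mid\mathcal F_s]=e^{-H_s}Z_t(f_s)$. Since $Z_t(f)\le Z_t(0)$, dominated convergence shows that the density of $\Q$ with respect to $\PP$ on $\mathcal F_s$ is
\begin{equation}\label{dens}
D_s=e^{\rho s-H_s}\,h(f_s)/h(0)\le e^{\rho s-H_s}.
\end{equation}
By time reversal, $(H_s,f_s)$ and $(H_s,L_s)$ have the same law under $\PP$. Hence $\M_s[h]=h(0)$ and
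\begin{equation}\label{tv}
2z_T\,d(s,T)=\M_s\bigl[\,|e^{\rho t}Z_t-z_T\,h/h(0)|\,\bigr].
\end{equation}

Insert \eqref{exp} in \eqref{tv}, both for $Z_t$ and for $z_T$. For fixed $s$, this gives $d(s,T)e^{\gamma T}/T\to m(s)$. The function $m$ is nondecreasing because $d(\cdot,T)$ is, and $2h(0)m(s)=e^{\gamma s}\M_s[|g|]+O(1)$. For $s\ge1$, \eqref{key2} with $\varepsilon=1/s$ therefore yields
\[
m(s)\le\frac es\int_s^\infty e^{-u/s}m(u)\,du\le C .
\]
This proves the last assertion of the theorem, and also that $\M_s[|g|]\le Ce^{-\gamma s}$. Using this bound and \eqref{key1} in \eqref{tv}, we obtain, uniformly in $s\ge0$ and $t\ge1$,
\begin{equation}\label{tv2}
2z_T\,d(s,T)=e^{-\gamma t}\,\M_s[|k|]+O\bigl(Te^{-\gamma T}+e^{-(\gamma+\delta)t}\bigr).
\end{equation}
As $\M_s[|k|]\le C$, the upper bound in \eqref{sharp} follows; it is trivial for $t\le1$.

Now let $s\ge s_0$. For $T$ large enough,
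\begin{equation}\label{low1}
d(s,T)\ge d(s_0,T)\ge c\,Te^{-\gamma T}.
\end{equation}
By \eqref{tv2} and Proposition \ref{p3}(iii), there are $s_1\ge s_0$ and $t_1$ such that $ce^{-\gamma t}\le d(s,T)+CTe^{-\gamma T}$ for $s\ge s_1$ and $t\ge t_1$. Together with \eqref{low1}, this gives $d(s,T)\ge ce^{-\gamma t}$ in that range. For large $T$, the same bound holds when $s<s_1$, by \eqref{low1}, and when $t<t_1$, since then $d(s,T)\ge d(T-t_1,T)$.

The lower bound is thus proved for $T$ larger than some $T_0$. For $s_0\le T\le T_0$, we use $d(s,T)\ge d(s_0/2,T)$. The right-hand side is continuous in $T$, and strictly positive by \eqref{tv} and Proposition \ref{p3}(ii). This completes the proof.

\section{Some estimates}\label{s3}

For $x\ge0$, define measures on $\R_+$ by
\begin{align*}
K_x(dv)&=\E\Bigl[e^{-\int_0^\infty Y_{x,0}^2};\ \int_0^\infty Y_{x,0}\in dv\Bigr],\\
J_x(dv)&=\int_0^\infty db\;\E\Bigl[e^{-\int_0^\infty Y_{x,b}^2};\ \int_0^\infty Y_{x,b}\in dv\Bigr].
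\end{align*}
Note that $K_0=\delta_0$; we use $J_x$ only for $x>0$.

Let $\nu(dx)=x\,dx$, with scalar product $\langle\cdot|\cdot\rangle$. Let $(\Phi_u)$ be the self-adjoint semigroup on $L^2(\nu)$ generated by $\mathcal K=2\partial_x^2+(2/x)\partial_x-x$. Its spectrum is discrete, and the top eigenvalue $-\rho$ of $\mathcal K$ is simple, with eigenfunction $e_0$.

We take the following three facts from \cite{n10}: Lemma 3.1, Lemma 3.2, and Propositions 4.1 and 5.4. The first rests on results of Biane and Yor and of Leuridan.
\begin{itemize}
\item For measurable $G\ge0$,
\begin{equation}\label{RK}
\int_0^\infty\PP[G(X_t,L_t)]\,dt=\int_\R db\int_0^\infty dl\;\E[G(b,Y_{l,b})].
\end{equation}
\item Let $x>0$, let $B$ be a Brownian motion, and let $S$ be the first zero of $x+2B$. Then $K_x$ is the law of $S$ weighted by $\exp(-\int_0^S(x+2B_u)\,du)$. It has a density $K_x(v)\le x(8\pi v^3)^{-1/2}e^{-x^2/8v}$.
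\item With $\chi_v(x)=K_x(v)/x$, the measure $J_x$ has the density $J_x(t)=\int_0^t\Phi_{t-v}\chi_v(x)\,dv$, which is at most $C(1+t^{-1/2})$.
\end{itemize}
We also use that a squared Bessel process $Y$ started at $l$, of any piecewise constant nonnegative dimension, satisfies (see \cite[Chapter XI]{ry})
\begin{equation}\label{CM}
\E\bigl[e^{-\theta\int_0^1Y}\bigr]\le e^{-c(\theta)l}\qquad(\theta>0).
\end{equation}

Call \emph{remainder} a signed measure on $\R_+$ which has total variation at most $C$ on $[0,1]$, and a density bounded by $Ce^{-(a+1/4)v}$ on $(1,\infty)$, with $C$ universal. The first part of the next lemma is a uniform version of the Airy expansion of \cite[Section 2.3]{hhk03}.

\begin{lemma}\label{KJ}
Up to remainders,
\[
K_x(dv)=\varphi(x)e^{-av}\,dv,\qquad J_x(dv)=\bigl(\kappa e_0(x)e^{-\rho v}+\psi(x)e^{-av}\bigr)\,dv .
\]
Here $\kappa>0$, and $\varphi$ is a positive multiple of $\Ai(2^{-1/3}(\cdot-a))$. The function $\psi$ is bounded and satisfies
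\begin{equation}\label{ode}
2(x\psi')'=(x^2-ax)\psi-\varphi,\qquad\psi(x)=\psi(0)+O(x^2).
\end{equation}
\end{lemma}

Note that $\varphi(0)=0$, $\varphi'(0)>0$, and $\varphi>0$ on $(0,\infty)$.

\begin{proof}
Let $(\Psi_u)$ be the semigroup of $2\partial_x^2-x$ on $L^2(\R_+)$, with Dirichlet condition at $0$. The eigenvalues of this operator are $2^{1/3}$ times the zeros of $\Ai$. The first is $-a$, with eigenfunction $\Ai(2^{-1/3}(\cdot-a))$, and the second is below $-5$. For $v\ge1$, the Markov property gives $K_\bullet(v)=\Psi_{1/2}\Psi_{v-1}K_\bullet(1/2)$, where $K_\bullet(1/2)$ is positive and square integrable. Comparison with the Dirichlet heat kernel gives $|\Psi_{1/2}F(x)|\le C(x\wedge1)\|F\|_2$. Set $\|\cdot\|_*=\|\cdot\|_\infty+\|\cdot\|_{L^2(\nu)}$. For a suitable $\varphi$ and $\chi(x)=\varphi(x)/x$, we get
\begin{equation}\label{chi}
\|K_\bullet(v)-e^{-av}\varphi\|_\infty+\|\chi_v-e^{-av}\chi\|_*\le Ce^{-5v}\qquad(v\ge1).
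\end{equation}
As $K_x$ has mass at most one, the first assertion follows.

Next, the second eigenvalue $-\rho_1$ of $\mathcal K$ satisfies $\rho_1\ge a+1/2$. Indeed, a corresponding eigenfunction $e_1$ is orthogonal to $e_0$, so it has a zero $x_0>0$. If $x_0\le1$, then $\rho_1$ is at least twice the first Dirichlet eigenvalue of the unit disc, so $\rho_1>11$. If $x_0\ge1$, then $F=\sqrt x\,e_1$ vanishes at $x_0$ and solves $-2F''+(x-\frac1{2x^2})F=\rho_1F$ on $(x_0,\infty)$. The variational principle on this half-line gives $\rho_1\ge a+x_0-\frac1{2x_0^2}\ge a+\frac12$.

Put $\Phi_u^\perp F=\Phi_uF-e^{-\rho u}\langle F|e_0\rangle e_0$. Being dominated by a planar heat semigroup, $\Phi_{1/2}$ is bounded from $L^1(\nu)$ to $L^2(\nu)$ and from $L^2(\nu)$ to $L^\infty$. Hence
\[
\|\Phi_u^\perp F\|_\infty\le Ce^{-\rho_1u}\|F\|_*\quad(u\ge0),\qquad
\|\Phi_u^\perp F\|_\infty\le Ce^{-\rho_1u}\|F\|_{L^1(\nu)}\quad(u\ge1).
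\]
Since $\|\chi_v\|_{L^1(\nu)}\le Cv^{-1/2}$, we have $J_\bullet(1)\in L^1(\nu)$. For $t\ge2$, insert these bounds and \eqref{chi} in
\[
J_\bullet(t)=\Phi_{t-1}J_\bullet(1)+\int_1^t\Phi_{t-v}\chi_v\,dv .
\]
This gives the expansion of $J_x$, with
\[
\kappa=e^\rho\langle J_\bullet(1)|e_0\rangle+\int_1^\infty e^{\rho v}\langle\chi_v|e_0\rangle\,dv,\qquad
\psi=-\frac{\langle\chi|e_0\rangle}\gamma\,e_0+\int_0^\infty e^{au}\Phi_u^\perp\chi\,du .
\]
Thus $\psi$ is bounded and $(\mathcal K+a)\psi=-\chi$, which is the equation in \eqref{ode}. Near zero, it gives $x\psi'=\mathrm{const}+O(x^2)$, and the constant vanishes because $\psi$ is bounded.
\end{proof}

For $\theta<a$, the function $w_\theta(x)=\int e^{\theta v}K_x(dv)$ is bounded, by the lemma. The Markov property at level $1$ and \eqref{CM} then give $w_\theta(x)\le C(\theta)e^{-cx}$. By \cite[Lemma 5]{hhk97}, $w_\rho$ is the function $w$ of Theorem \ref{rk}.

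Under $\N_W$, we define a measure $\Gamma$ and coefficients $\sA$, $\sB$ as follows:
\[
\begin{array}{c|ccc}
&\Gamma&\sA&\sB\\ \hline
b\in W&K_x*K_y&0&\varphi(x)\varphi(y)\\
b=+\infty&K_x*J_y&\kappa\,w(x)e_0(y)&\varphi(x)\psi(y)\\
b=-\infty&J_x*K_y&\kappa\,e_0(x)w(y)&\psi(x)\varphi(y)
\end{array}
\]
Since $y>0$ when $b=+\infty$ and $x>0$ when $b=-\infty$, the coefficient $\sB$ vanishes unless $xy>0$, that is, unless $Y>0$ on $W$.

\begin{lemma}\label{Gam}
One has $\Gamma([0,2])\le C$, and on $(2,\infty)$ the measure $\Gamma$ has a density
\begin{equation}\label{Gexp}
\Gamma(u)=\sA e^{-\rho u}+(u\sB+\sC)e^{-au}+O(e^{-(a+1/8)u}).
\end{equation}
The coefficients and the implied constant are universally bounded. If $x=0$, then $\sC=\varphi(y)$ for $b\in W$, and $\sC=\psi(y)$ for $b=+\infty$.
\end{lemma}

\begin{proof}
Expand the convolutions by Lemma \ref{KJ}. The exponential terms give multiples of $ue^{-au}$ and of $(e^{-\rho u}-e^{-au})/\gamma$. If $r$ is a remainder and $\theta\in\{\rho,a\}$, then for $u>2$,
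\[
\int_{[0,u]}e^{-\theta(u-v)}r(dv)=e^{-\theta u}\int_{\R_+}e^{\theta v}r(dv)+O(e^{-(a+1/4)u}).
\]
The convolution of two remainders has a density $O(ue^{-(a+1/4)u})$ on $(2,\infty)$. The last assertion follows from $K_0=\delta_0$.
\end{proof}

\section{Proof of Proposition \ref{p1}}\label{s4}

If $W\supset[-1,1]$, then $\cE_fe^{(a+\delta)v}\le C(W)\exp(-\int_0^1Y)$, so $R_W(f)<\infty$ by \eqref{CM}.

Let $O_t$ be the time spent outside $W$ before $t$. Let $\widehat X_t$ equal $X_t$, $+\infty$ or $-\infty$ according as $X_t$ is in, above or below $W$. In \eqref{RK}, apply the Markov property at the levels $m_\pm$, and integrate out $b$ when $b\notin W$. For $F\ge0$, this gives
\begin{equation}\label{dec}
\int_0^\infty\PP\bigl[e^{-H_t-2f(L_t)}F(t,O_t,\widehat X_t,L_t|_W)\bigr]dt
=\N_W\Bigl[\cE_f\int\Gamma(du)\,F(v+u,u,b,Y|_W)\Bigr].
\end{equation}
Define
\begin{equation}\label{hgk}
h(f)=\N_W[\cE_fe^{\rho v}\sA],\qquad g(f)=\N_W[\cE_fe^{av}\sB],\qquad k(f)=\N_W[\cE_fe^{av}(\sC-v\sB)].
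\end{equation}
These quantities are bounded by $CR_W(f)$, and $h(f)>0$. Write $Z_t(f)=Z_t'+Z_t''$, according as $O_t\le2$ or $O_t>2$.

By \eqref{dec}, $\int_0^\infty e^{(a+\delta)t}Z_t'\,dt\le CR_W(f)$. Since $H_t$, $L_t$ and $O_t$ increase with $t$, the function $Z_t'$ is nonincreasing. Hence $Z_t'\le CR_W(f)e^{-(a+\delta)t}$ for $t\ge1$.

Again by \eqref{dec}, $Z_t''=\N_W[\cE_f\,\Gamma(t-v)\one_{t-v>2}]$ for almost every $t$. For $u\le2$, the functions $e^{-\rho u}$ and $(1+|u|)e^{-au}$ are $O(e^{-(a+\delta)u})$. So $\Gamma(u)\one_{u>2}$ satisfies \eqref{Gexp} for all real $u$, with error $O(e^{-(a+\delta)u})$. Substituting $u=t-v$ proves \eqref{exp} for almost every $t\ge1$, and then for all $t\ge1$ by continuity. The constants depend only on $\delta$, which is fixed once and for all by Proposition \ref{p2}.

The coefficients of an expansion such as \eqref{exp} are unique, so they do not depend on $W$. This proves the proposition.

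By dominated convergence, $h$, $g$ and $Z_t$ are continuous for the weak convergence of environments carried by a fixed compact interval.

\section{Proof of Proposition \ref{p2}}\label{s5}

A pair $\xi=(\xi_1,\xi_2)$ of independent squared Bessel processes of dimension two is reversible for Lebesgue measure on $\R_+^2$. Its generator $\mathcal G$ is $\frac12\Delta$ on $\R^2\times\R^2$, acting on functions of the two squared norms. Let $\Theta(V)$ be the top of the spectrum of $\mathcal G+V$. All our potentials $V$ tend to $-\infty$ at infinity, so $\Theta(V)$ is a simple eigenvalue with a positive eigenfunction. Moreover, $\Theta$ is convex in $V$. Put $\sigma=\xi_1+\xi_2$ and $V_0=a\sigma-\sigma^2$.

\begin{lemma}\label{spec}
One has $\Theta\bigl(V_0-\frac1{2(1+\sigma)}\bigr)<0$ and $\Theta(V_0-\varepsilon\xi_1)\le-c\varepsilon$ for $0\le\varepsilon\le1$. For $\delta>0$ small enough, $\Theta(V_0-\gamma\xi_1+\delta\xi_2)<0$.
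\end{lemma}

\begin{proof}
The function $\Omega=\varphi(\sigma)/\sigma$ is smooth, positive and rapidly decreasing, and
\[
\mathcal G\Omega=(2\sigma\partial_\sigma^2+4\partial_\sigma)\Omega=2\varphi''(\sigma)=-V_0\Omega .
\]
Thus $\Theta(V_0)=0$. Since the supremum in the variational principle is attained, subtracting an almost everywhere positive function from $V_0$ makes $\Theta$ strictly negative. We conclude by convexity in $\varepsilon$ and continuity in $\delta$.
\end{proof}

Fix such a $\delta$. For integers $p,q\ge0$, say that a function $Y$ \emph{covers} $(p,q)$ if $Y(q+1)>0$ whenever $q\ge1$, and $Y(-p-1)>0$ whenever $p\ge1$. For independent processes $U=Y_{l',b'}$ and $Y=Y_{l,b}$, let
\[
I_{p,q}(V;b',b)=\int_0^\infty\!\!\int_0^\infty dl'\,dl\;\E\Bigl[e^{\int_{-p}^qV(U,Y)};\ U\text{ and }Y\text{ cover }(p,q)\Bigr].
\]
Let $\ell$ be the length of the set of points of $[-p,q]$ lying both between $0$ and $b$ and between $0$ and $b'$.

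\begin{lemma}\label{overlap}
For $n=p+q\ge1$, $b,b'\in[-\infty,\infty]$ and $0<\varepsilon\le1$,
\begin{align}
I_{p,q}(V_0-\gamma\xi_1+\delta\xi_2;b',b)&\le Ce^{-cn},\label{o1}\\
I_{p,q}(V_0-\varepsilon\xi_1;b',b)&\le Ce^{-c\varepsilon n-c(n-\ell)}.\label{o2}
\end{align}
\end{lemma}

\begin{proof}
On $[0,r]$ and on the event $\{Y(r)>0\}$, the law of a squared Bessel process of dimension zero has density
\[
\bigl(Y(0)/Y(r)\bigr)^{1/2}\exp\Bigl(-\frac12\int_0^r\frac{dz}{Y(z)}\Bigr)
\]
with respect to the law in dimension two \cite[Chapter XI]{ry}. The conditional probability of surviving until $r+1$ is $1-e^{-Y(r)/2}\le Y(r)^{1/2}$, which cancels the denominator.

Let $\mathbf S$ be the law of the stationary squared Bessel process of dimension two with Lebesgue marginals. Let $\bar b$ be the point of $[-p,q]$ closest to $b$, and $D_b$ the part of $[-p,q]$ which is not between $0$ and $b$. Applying the above on each side of the origin, we get, for $F\ge0$ depending on $Y|_{[-p,q]}$,
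\[
\int_0^\infty dl\;\E[F(Y_{l,b});\ Y_{l,b}\text{ covers }(p,q)]
\le\mathbf S\Bigl[F\,\sqrt{(1+Y(0))(1+Y(\bar b))}\;e^{-\frac12\int_{D_b}1/Y}\Bigr].
\]
Use this for both $U$ and $Y$, so that $(U,Y)$ becomes the stationary process $\xi$.

Cut $[-p,q]$ into $n$ unit intervals. Mark the first one, the last one, and one containing each of the points $0$, $\bar b$, $\bar b'$. Both potentials satisfy $V\le C-\sigma$. Hence the transfer operator of a marked interval, including the square-root factors, is at most $C\mathcal T$, where
\[
\mathcal TF(\xi)=\E_\xi\Bigl[\bigl(1+\sup_{[0,1]}\sigma\bigr)^2e^{-\int_0^1\sigma}F(\xi(1))\Bigr].
\]
The operator $\mathcal T$ is symmetric, by reversibility. The Cauchy--Schwarz inequality and \eqref{CM} give $|\mathcal TF(\xi)|^2\le Ce^{-c\sigma}\,\E_\xi[F(\xi(1))^2]$. So $\mathcal T$ is bounded on $L^2(\R_+^2)$, and $\mathcal T1\in L^1\cap L^2$.

It follows that $I_{p,q}$ is at most $C$ times the product of the $L^2$ operator norms attached to the unmarked intervals. Each of these norms is at most $e^{\Theta(V)}$, which proves \eqref{o1}. In \eqref{o2}, at least $n-\ell-5$ unmarked intervals have their interior in $D_b$ or in $D_{b'}$. On each of them, the potential is at most $V_0-\frac1{2(1+\sigma)}$. Lemma \ref{spec} now gives \eqref{o2}.
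\end{proof}

\begin{proof}[Proof of \eqref{key1}]
Let $U=L_s$, $W=W(U)$, and consider $(b,Y)$ under $\N_W$. Let $q$ be the largest integer $\ge1$ such that $U(q+1)Y(q+1)>0$, or $q=0$ if there is none. Define $p$ in the same way on the negative side. The sets $\{U>0\}$ and $\{Y>0\}$ are intervals around $0$, so
\[
W\cap\{Y>0\}\subset W_{p,q}:=[-p-2,q+2].
\]
In particular, $b\in W_{p,q}$ if $b$ is finite. The case $p=q=0$ contributes at most $C$ to $R(U)$, by \eqref{CM}. Since $(a+\delta)Y-Y^2$ is bounded above, we obtain
\begin{equation}\label{Rsum}
R(U)\le C+C\sum_{p+q\ge1}\N_{W_{p,q}}\Bigl[e^{\int_{-p}^q((a+\delta)Y-Y^2-2UY)};\ U\text{ and }Y\text{ cover }(p,q)\Bigr].
\end{equation}

Fix $p$, $q$ and $Y$. Let $\tau_z$ be the hitting time of $z$ by $X$. Let $\tau$ be the larger of $\tau_{q+1}$ and $\tau_{-p-1}$, where the first is omitted if $q=0$ and the second if $p=0$. If $L_s$ covers $(p,q)$, then $\tau\le s$. Discard the interaction of the path after $\tau$ with $L_\tau$ and with $Y$. The strong Markov property and \eqref{zT} give
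\begin{equation}\label{stop}
e^{\rho s}\,\PP\bigl[e^{-H_s-2\int_{-p}^qL_sY};\ \tau\le s\bigr]\le C\,\PP\bigl[e^{\int_\R(\rho L_\tau-L_\tau^2)-2\int_{-p}^qL_\tau Y}\bigr].
\end{equation}
The right-hand side no longer depends on $s$.

By symmetry, it suffices to treat the event $\{\tau=\tau_{q+1}\}$, with $q\ge1$. On this event, $L_\tau^{-p-1}>0$ if $p\ge1$. By the first Ray--Knight theorem, $L_{\tau_{q+1}}$, read downwards from level $q$, is a squared Bessel process of dimension two until level $0$ and of dimension zero afterwards. Its initial law is exponential with mean $2$. By reversibility, its law on $(-\infty,q]$ is therefore dominated by the law of $Y_{l',+\infty}$ integrated in $dl'$. The levels outside $[-p,q]$ contribute a bounded factor to \eqref{stop}, because $w$ is bounded.

Combining \eqref{Rsum}, \eqref{stop} and \eqref{o1} with $b'=\pm\infty$, we get
\[
\M_s[R]\le C+C\sum_{p,q}(p+q+6)\,e^{-c(p+q)}<\infty.\qedhere
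\]
\end{proof}

\begin{proof}[Proof of \eqref{key2}]
By \eqref{RK}, the left-hand side equals
\[
\int_\R db'\int_0^\infty dl'\;\E\bigl[e^{\int_\R((a-\varepsilon)U-U^2)}\,|g(U)|\bigr],\qquad U=Y_{l',b'} .
\]
By \eqref{hgk}, $|g(U)|\le C\,\N_{W(U)}[\cE_Ue^{av};\ Y>0\text{ on }W(U)]$. Define $p$ and $q$ as before. This time, $W_{p,q}$ contains the whole support of $U$, and hence $b'$. The case $p=q=0$ contributes at most $C$, by \eqref{CM}. By \eqref{o2}, the other cases contribute at most
\[
C\sum_{p+q\ge1}e^{-c\varepsilon(p+q)}\iint\pi_{W_{p,q}}(db')\,\pi_{W_{p,q}}(db)\;e^{-c(p+q-\ell)}.
\]
Now $p+q-\ell$ is at least $p\wedge q$, and at least the distance from each of $\bar b$, $\bar b'$ to the set $\{-p,q\}$. So the double integral is at most $Ce^{-c(p\wedge q)/3}$, and the sum is at most $C/\varepsilon$.
\end{proof}

\section{Proof of Proposition \ref{p3}}\label{s6}

Let $f$ be an environment of mass $s$ carried by finitely many points of $(-M,M)$. With positive probability, $X$ stays uniformly close to a path which moves quickly between these points and rests at each of them. Hence, with positive probability, $L_s$ is carried by $[-M,M]$ and lies in any given weak neighborhood of $f$. By continuity, an almost sure linear relation between $h(L_s)$, $g(L_s)$ and $Z_t(L_s)$ also holds at $f$.

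\begin{proof}[Proof of (i)]
The monotonicity of $m$ was obtained in Section \ref{s2} without using the present proposition. If $m(s_0)=0$, we therefore have $e^{\gamma s}g(s\delta_0)=g(0)h(s\delta_0)/h(0)$ for all $s\in(0,s_0]$. For $f=s\delta_0$, we may take $W=\{0\}$ in \eqref{hgk}, since $R_{\{0\}}(s\delta_0)=1/s$. The relation becomes
\[
\int_0^\infty e^{-2sl}\varphi(l)\psi(l)\,dl=\frac{\kappa g(0)}{h(0)}\int_0^\infty e^{-2s(l+\gamma/2)}w(l)e_0(l)\,dl .
\]
By uniqueness of Laplace transforms, $\psi$ vanishes on $(0,\gamma/2)$. This contradicts \eqref{ode}.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $Z_t(L_s)=\alpha\,h(L_s)$ almost surely, for a constant $\alpha>0$. Combine the resulting identities at $s\delta_n$, $s\delta_{-n}$ and $\frac s2(\delta_n+\delta_{-n})$, with coefficients $1$, $1$ and $-2$:
\[
\PP\bigl[e^{-H_t}(e^{-sL_t^{-n}}-e^{-sL_t^n})^2\bigr]=\alpha\,\N_{[-n,n]}\bigl[\cE_0e^{\rho v}\sA\,(e^{-sx}-e^{-sy})^2\bigr].
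\]
The left-hand side is at most $2e^{-n^2/2t}$. On the right, keep only the event where $b=+\infty$, $Y(-1)=0$ and $1\le Y\le2$ on $[0,n]$. This gives a lower bound $ce^{-Cn}$, a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of (iii)]
We add a large mass near level $2$ to a typical environment, so that one term in the formula for $k$ dominates the others.

\emph{Step 1: typical environments.} For $A>0$ and $n\ge2$, let $G_{A,n}$ be the set of continuous environments $f$ whose support is contained in $(-\infty,1]$ but not in $[-n,1]$, and such that $R(f)\le A$ and $\int_{-1}^1f\le A$. We claim that for some $A$ and all $n$,
\begin{equation}\label{good}
\liminf_{r\to\infty}\M_r[\one_{G_{A,n}}]>0 .
\end{equation}
By \eqref{dec}, for almost every $r$,
\[
\PP[e^{-H_r};\,L_r^1=0]\ge\N_{[-1,1]}[\cE_0\,J_x(r-v);\ v<r,\ b=-\infty,\ y=0].
\]
The left-hand side is nonincreasing in $r$. By Lemma \ref{KJ} and Fatou's lemma, it is therefore at least $ce^{-\rho r}$ for large $r$. Next, the Markov property, \eqref{zT} and \eqref{dec} give
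\[
e^{\rho r}\,\PP\Bigl[e^{-H_r}\int_{-1}^1L_r\Bigr]\le C\int_0^\infty e^{\rho u}\,\PP[e^{-H_u};|X_u|\le1]\,du\le CR(0).
\]
By this bound, \eqref{key1} and Markov's inequality, the two conditions involving $A$ remove an $\M_r$-mass of at most $C/A$. Finally, $H_r\ge r^2/(n+1)$ if $L_r$ is carried by $[-n,1]$, so the mass of this event tends to zero. This proves \eqref{good}. From now on, $A$ is fixed and constants may depend on it.

\emph{Step 2: an atom at level $2$.} Let $f\in G_{A,n}$ and $W=W(f)\cup[1,2]$. Then $R_W(f)\le CR(f)\le C$. Let $\mu_f=\cE_fe^{av}\cdot\N_W$, and let $p_0$ and $p_+$ be the densities of $y$ on $(0,\infty)$ under the restrictions of $\mu_f$ to $\{x=0,\,b\in W\}$ and $\{x=0,\,b=+\infty\}$. We claim that, uniformly in $f$ and $n$,
\begin{equation}\label{pp}
p_0,\,p_+\le C\ \text{ on }(0,\infty),\qquad p_0,\,p_+\ge c\ \text{ on }(0,1].
\end{equation}
Given $b$ and $Y|_{(-\infty,1]}$, the variable $y=Y(2)$ has Laplace transform
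\[
\theta\longmapsto\Bigl(1-j+\frac j{1+2\theta}\Bigr)e^{-\theta Y(1)/(1+2\theta)},\qquad j=(b-1)_+\wedge1 .
\]
It is thus a random sum of independent exponential variables of mean $2$, and its density on $(0,\infty)$ is at most $1/2$. The weight of the levels in $[1,2]$ is bounded, so $p_0,p_+\le CR(f)$.

For the lower bounds, keep only the event where $Y(0)\in[\frac12,1]$, $Y(-1)=0$ and $Y\le2$ on $[-1,2]$, with $b=+\infty$ for $p_+$ and $b\in[-\frac12,0]$ for $p_0$. There, $\cE_f\ge e^{-12-4A}$. On $[0,2]$, $Y$ is in the first case the squared norm of a planar Brownian motion. In the second case, its law on $\{Y(2)>0\}$ is $Y(0)/Y(2)$ times that of the squared norm of a Brownian motion in $\R^4$. The Dirichlet heat kernel of the ball of radius $\sqrt2$, at time $2$, is bounded below on the unit ball. Passing to polar coordinates gives \eqref{pp}.

Consider
\[
F_\lambda(f)=\int_0^\infty e^{-2\lambda y}\bigl(\varphi(y)p_0(y)+\psi(y)p_+(y)\bigr)\,dy .
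\]
By \eqref{ode} and \eqref{pp}, for $\lambda\ge1$ we have $|F_\lambda(f)|\ge c\lambda^{-1}-C\lambda^{-2}$ if $\psi(0)\ne0$, and $F_\lambda(f)\ge c\lambda^{-2}-C\lambda^{-3}$ if $\psi(0)=0$. In both cases, we can fix $\lambda$ and $c_1>0$ such that $|F_\lambda(f)|\ge3c_1$ for all $n\ge2$ and all $f\in G_{A,n}$.

\emph{Step 3: approximation of the atom.} Let $\eta$ be an environment carried by $[-1,2]$. By \eqref{hgk} and Lemma \ref{Gam},
\[
|k(f+\eta)-F_\lambda(f)|\le C\mu_f[(1+v)\Delta],\qquad\Delta=\one_{Y(-n)>0}+\bigl|e^{-2\eta(Y)}-e^{-2\lambda Y(2)}\bigr| .
\]
Since $\mu_f[e^{\delta v}]\le C$, the event $\{v>v_0\}$ contributes at most $c_1$, for some fixed $v_0$. The event $\{v\le v_0\}$ contributes at most
\[
C(v_0)\,\N_\R\Bigl[\Delta\exp\Bigl(-\int_{W'_{n,b}}Y\Bigr)\Bigr],
\]
where $W'_{n,b}$ is the smallest interval containing $[-n,2]$, and also $b$ if $b$ is finite. This bound does not depend on $f$.

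The integrand tends to zero almost everywhere as $n\to\infty$ and $\eta\to\lambda\delta_2$ weakly: on $\R_-$, either $Y$ is absorbed, or its integral is infinite. It is dominated by $2\exp(-\int_{W'_{2,b}}Y)$, whose expectation is at most $Ce^{-cl-c|b|}$ for finite $b$, and $Ce^{-cl}$ otherwise. Hence there exist $n$ and a neighborhood $\mathcal U$ of $\lambda\delta_2$, among the environments carried by $[-1,2]$, such that
\[
|k(f+\eta)|\ge c_1\qquad(f\in G_{A,n},\ \eta\in\mathcal U).
\]

\emph{Step 4: conclusion.} Let $\tau$ be the first zero of $X$ after time $\lambda$. For $A'$ large, the event $E=\{\tau\le\lambda+1,\ L_\tau\in\mathcal U,\ \sup_zL^z_\tau\le A'\}$ has positive probability. Indeed, the path may go quickly to a point just below $2$, stay near it until time $\lambda$, and return quickly to $0$.

For $s\ge\lambda+1$, on $E$ we have $L_s=L_\tau+L'_{s-\tau}$, where the prime refers to the independent Brownian motion $X_{\tau+\bullet}$. If also $L'_{s-\tau}\in G_{A,n}$, then $|k(L_s)|\ge c_1$ and $H_s\le H'_{s-\tau}+(\lambda+1+2A)A'$. Therefore
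\[
\M_s[|k|]\ge c\,\PP(E)\inf_{s-\lambda-1\le r\le s}\M_r[\one_{G_{A,n}}],
\]
and \eqref{good} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{rk} and \ref{conj}}\label{s7}

Let $G\ge0$ be a functional of paths of duration $r$, and let $G_u$ be its value at $(X_{u+s}-X_u)_{s\le r}$. Discarding the interaction between $[0,u]$ and $[u,u+r]$, and using \eqref{zT} and \eqref{dens}, we get
\begin{equation}\label{inc}
\Q[G_u]\le C\,\Q_{u+r}[G_u]\le C'e^{\rho r}\,\PP[e^{-H_r}G_0].
\end{equation}
With $T'=T-\log T$, Theorem \ref{main} and \eqref{inc} imply
\begin{equation}\label{last}
d(T',T)\to0,\qquad\Q_T\Bigl(\sup_{T'\le t\le T}|X_t-X_{T'}|>T^{1/4}\Bigr)\to0 .
\end{equation}
Let $(S_z^\theta)_{z\ge0}$ be the semigroup generated by \eqref{op}.

\begin{lemma}
If $\theta<a$ and $\lambda>\Lambda(\theta)$, then
\begin{equation}\label{mom}
\PP[e^{-H_t-\lambda|X_t|}]\le C(\theta,\lambda)\,e^{-\theta t}\qquad(t\ge0).
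\end{equation}
Moreover, there is a $\Q$-almost surely finite variable $\Xi$ such that
\begin{equation}\label{back}
|X_{u+r}-X_u|\ge cr-\Xi\log(2+u+r)\qquad\text{for all }u,r\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{RK}, and since $w_\theta\in L^2(\R_+)$,
\[
\int_0^\infty e^{\theta r}\,\PP[e^{-H_r-\lambda|X_r|}]\,dr=2\int_0^\infty e^{-\lambda b}\,(w_\theta,S_b^\theta w_\theta)_{L^2(\R_+)}\,db<\infty .
\]
By the Markov property, $\PP[e^{-H_t-\lambda|X_t|}]\le C(\lambda)\,\PP[e^{-H_r-\lambda|X_r|}]$ for $t-1\le r\le t$. This proves \eqref{mom}.

Take $\theta=\rho+3\gamma/4$ and $\lambda>\Lambda(\theta)>0$. By \eqref{inc} and \eqref{mom}, the sum
\[
\sum_{i,j\ge0}(1+i)^{-2}\exp\bigl(\gamma j/2-\lambda|X_{i+j}-X_i|\bigr)
\]
has finite $\Q$-expectation, which gives \eqref{back} for integers. By \eqref{inc} and the Borel--Cantelli lemma, the oscillation of $X$ on $[i,i+1]$ is almost surely $O(\log(2+i))$. The general case follows.
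\end{proof}

\begin{proof}[Proof of Theorem \ref{rk}]
By \eqref{back}, $|X_t|$ grows at least linearly, and the two directions are equally likely by symmetry. Let $f$ be carried by $W=[m_-,m_+]\supset[-1,1]$. By \eqref{last},
\begin{align*}
\Q[e^{-2f(L_\infty)};X_t\to+\infty]&=\lim_{T\to\infty}\Q_T[e^{-2f(L_T)};X_T>m_+]\\
&=\frac1{h(0)}\lim_{T\to\infty}e^{\rho T}\,\PP[e^{-H_T-2f(L_T)};X_T>m_+].
\end{align*}
We can compute this limit by averaging against $\varepsilon e^{-\varepsilon T}dT$ and letting $\varepsilon\to0$. By \eqref{dec}, Lemma \ref{Gam} and dominated convergence, the result is
\[
\frac\kappa{h(0)}\int_0^\infty dl\;\E\Bigl[e^{-2f(Y)}\,e^{\int_W(\rho Y-Y^2)}\,w(Y(m_-))\,e_0(Y(m_+))\Bigr],\qquad Y=Y_{l,+\infty}.
\]
This determines the law of $L_\infty$ on $\{X_t\to+\infty\}$. The processes
\[
e_0(Y(z))\,e^{\int_0^z(\rho Y-Y^2)},\qquad w(Y(-z))\,e^{\int_{-z}^0(\rho Y-Y^2)}\qquad(z\ge0)
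\]
are martingales, the first because $S_z^\rho e_0=e_0$ and the second because $w=w_\rho$. The corresponding Doob transforms are the two diffusions of the statement, and $L_\infty^0$ has a density proportional to $we_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}(i) and (ii)]
By symmetry, we may condition on $X_t\to+\infty$. We use the classical martingale method for additive functionals (see \cite{b82}).

The diffusion $\zeta_z=L_\infty^z$, $z\ge0$, is reversible for the probability measure $\varpi$ proportional to $e_0(x)^2dx$. Its generator $\mathcal L$ is unitarily equivalent to \eqref{op} with $\theta=\rho$, so it has a spectral gap. Let $\bar x=\int x\,d\varpi$, and let $F\in L^2(\varpi)$ solve $-\mathcal LF=x-\bar x$. The function $F$ is smooth on $(0,\infty)$ and $\zeta$ does not hit zero, so It\^o's formula gives
\begin{equation}\label{ito}
\int_0^z(\zeta_u-\bar x)\,du=N_z+F(\zeta_0)-F(\zeta_z),\qquad\langle N\rangle_z=\int_0^z4\zeta_uF'(\zeta_u)^2\,du,
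\end{equation}
where $N$ is a continuous local martingale.

Suppose first that $\zeta$ is stationary. By the ergodic theorem, $\langle N\rangle_z/z$ tends almost surely to $\Sigma=2\int(x-\bar x)F\,d\varpi\in(0,\infty)$. By \eqref{ito} and Doob's inequality, the identically distributed variables $\sup_{[i,i+1]}|F(\zeta)|$ are square integrable, so $F(\zeta_z)=o(\sqrt z)$ almost surely. Both conclusions remain true for our initial law, which is absolutely continuous with respect to $\varpi$. The total time spent below level $z$ thus satisfies
\[
\mathcal A(z):=\int_{-\infty}^zL_\infty^u\,du=\bar xz+N_z+o(\sqrt z).
\]

For large $t$, both $t$ and $\mathcal A(X_t)$ lie between the first and the last visit to the level $X_t$. By \eqref{back}, $\mathcal A(X_t)=t+O(\log t)$. Hence $X_t/t\to1/\bar x$. Writing $N=-B_{\langle N\rangle}$ for a Brownian motion $B$, we obtain almost surely
\[
X_t=\frac t{\bar x}+\frac1{\bar x}\,B_{\langle N\rangle_{X_t}}+o(\sqrt t),\qquad\frac{\langle N\rangle_{X_t}}t\longrightarrow\frac\Sigma{\bar x}.
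\]
The time change is continuous. The law of the iterated logarithm for $B$ therefore gives (i), and Brownian scaling and continuity give (ii) under $\Q$, with constants $1/\bar x$ and $(\Sigma/\bar x^3)^{1/2}$. By \eqref{last}, (ii) holds under $\Q_T$ with the same constants. Comparing the case $u=1$ with the central limit theorem of \cite{hhk97} shows that they are $b^*$ and $c^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}(iii)]
Since $\Q\le C\,\Q_T$ on $\mathcal F_T$, it suffices to prove the upper bound under $\Q_T$ and the lower bound under $\Q$. For $\theta<a$ and $\lambda>\Lambda(\theta)$, \eqref{mom} gives
\[
\Q_T(|X_T/T-b|\le\eta)\le C\exp\bigl(-T(\theta-\lambda|b|-\rho-|\lambda|\eta)\bigr).
\]
Exponential tightness follows from $\Q_T\le Ce^{\rho T}\PP$. This proves the upper bound.

The function $I$ is even, and equals $a-|b|\Lambda(a)-\rho$ near $0$, so it is enough to prove the local lower bound at $b>0$. We use the overshoot strategy of \cite{hhk03}, placing the overshoot at the start of the path.

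A rescaled test function gives $\Lambda(\theta)\ge-C|\theta|^{1/2}$ for $\theta\le-1$, so $\Lambda'(\theta)\to0$ as $\theta\to-\infty$. We can therefore choose $\theta\le a$ such that $u:=b\Lambda'(\theta)\le1$ and $(a-\theta)(1-u)=0$. Let $z=bT$ and $\tau=\tau_z$. Let $\mu_z$ be the law of $\alpha=\int_0^zL_\tau$ under $\PP$, weighted by $\exp(-\int_0^zL_\tau^2)$ and restricted to the event
\[
E=\Bigl\{L_\tau^0\in[1,2],\ \int_{z-1}^zL_\tau\le1\Bigr\}.
\]
By the Ray--Knight theorem, for every real $\theta'$, the integral $\int e^{\theta'\alpha}d\mu_z$ is the scalar product of $S_{z-1}^{\theta'}\one_{[1,2]}$ with a nonnegative, nonzero element of $L^2(\R_+)$ which does not depend on $z$. So $z^{-1}\log\int e^{\theta'\alpha}d\mu_z\to\Lambda(\theta')$. The G\"artner--Ellis theorem gives, for $\eta>0$,
\[
\mu_z(|\alpha-uT|<\eta T)\ge\exp\bigl(-T(\theta u-b\Lambda(\theta))-o(T)\bigr).
\]
Given $L_\tau^0=x$, the weighted law of the time spent below zero is $K_x$. By Lemma \ref{KJ}, $K_x([v,v+1])\ge ce^{-av}$ for $x\in[1,2]$ and $v$ larger than some $v_0$. We take $v=(1-u)T+v_0$.

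On $E$, one has $h(f_\tau)\ge c$: in \eqref{hgk} with $m_+=0$, keep only the event where $b=+\infty$, $Y(-1)=0$ and $Y\le2$ on $[-1,0]$. Apply optional stopping to the continuous martingale \eqref{dens}. Since $\theta u+a(1-u)=\theta$, we get
\[
\Q(|\tau-T|\le2\eta T)\ge\exp\bigl(-T(I(b)+2\rho\eta)-o(T)\bigr).
\]
Finally, fix $\varepsilon>0$. By \eqref{inc}, the oscillation of $X$ on $[T-2\eta T,T+2\eta T]$ exceeds $\varepsilon T$ with $\Q$-probability at most $C\exp(4\rho\eta T-c\varepsilon^2T/\eta)$. For small $\eta$, this is negligible compared with the previous bound. Letting $\eta\to0$ gives
\[
\liminf_{T\to\infty}T^{-1}\log\Q(|X_T/T-b|\le\varepsilon)\ge-I(b).\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{bb10} I. Benjamini and N. Berestycki (2010). Random paths with bounded local time. \emph{J. Eur. Math. Soc.} \textbf{12}; arXiv:0805.3326.

\bibitem{b82} R. N. Bhattacharya (1982). On the functional central limit theorem and the law of the iterated logarithm for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{60} 185--201.

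\bibitem{e65} S. F. Edwards (1965). The statistical mechanics of polymers with excluded volume. \emph{Proc. Phys. Soc.} \textbf{85} 613--624.

\bibitem{hhk97} R. van der Hofstad, F. den Hollander and W. K\"onig (1997). Central limit theorem for the Edwards model. \emph{Ann. Probab.} \textbf{25} 573--597.

\bibitem{hhk03} R. van der Hofstad, F. den Hollander and W. K\"onig (2003). Large deviations for the one-dimensional Edwards model. \emph{Ann. Probab.} \textbf{31} 2003--2039; arXiv:math/0203214.

\bibitem{iv08} D. Ioffe and Y. Velenik (2008). Ballistic phase of self-interacting random walks. In \emph{Analysis and Stochastics of Growth Processes and Interface Models} 55--79. Oxford Univ. Press.

\bibitem{n10} J. Najnudel (2010). Construction of an Edwards' probability measure on $\mathcal C(\R_+,\R)$. \emph{Ann. Probab.} \textbf{38} 2295--2321; arXiv:0801.2751.

\bibitem{ry} D. Revuz and M. Yor (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

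\bibitem{w85} J. Westwater (1985). On Edwards' model for polymer chains. In \emph{Trends and Developments in the Eighties}. World Scientific.

\end{thebibliography}

\end{document}
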